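\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb C\mathrm P^2}
\newcommand{\RP}{\mathbb R\mathrm P^2}
\newcommand{\barCP}{\overline{\mathbb C\mathrm P}{}^2}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\conj}{conj}

\begin{document}

\title[Regular polygons and imaginary curves]{Regular polygons, imaginary plane curves and Spin quotients by complex conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14P25, 14H50, 57K40}
\keywords{Imaginary curves, prescribed singularities, quotients by complex conjugation}

\begin{abstract}
Finashin and Shustin proved that any finite collection of plane curve singularities occurs on a non-real irreducible curve of some degree $d$ with $d^2$ real points. We give a short proof, in which one explicit polynomial, built from the sides of two regular polygons, replaces their inductive patchworking construction. The proof works in every sufficiently large degree. We also derive their application: there are real surfaces of general type whose quotients by complex conjugation are simply connected Spin manifolds of signature $16k$, for every $k\ge1$.
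\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a nonsingular projective surface defined over $\R$. The orbit space $Y=X/\conj$ of complex conjugation is a smooth closed oriented $4$-manifold, and $X$ covers it twice, with branching along the real part $X_\R$. One would like to know which $4$-manifolds are obtained in this way.

Donaldson, Akbulut and Finashin found large classes of surfaces for which a simply connected $Y$ is a connected sum with summands $\CP$, $\barCP$ and $S^2\times S^2$. If such a sum is Spin, its signature is zero. Gompf obtained simply connected Spin quotients of negative signature in the symplectic setting (see \cite[\S1]{FS} for this history). The first algebraic examples with non-zero signature are due to Finashin and Shustin.

\begin{theorem}[\cite{FS}]\label{spin}
For every integer $k\ge1$ there is a nonsingular projective surface $X$ of general type, defined over $\R$, such that $Y=X/\conj$ is simply connected and Spin, and $\sigma(Y)=16k$.
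\end{theorem}

The main difficulty is to find an \emph{imaginary} plane curve, meaning one different from its conjugate, which has degree $d$, passes through $d^2$ real points and has $k$ imaginary ordinary sextuple points. Theorem 1.2 of \cite{FS} supplies such curves, with arbitrary prescribed singularities, for an unbounded set of degrees. We prove it in the following stronger form.

Say that a topological or analytic type of plane curve singularity is \emph{determined below order $N$} if it has a local equation whose type does not change when terms of order $\ge N$ are added. By the finite determinacy theorem \cite[\S I.2.2]{GLS}, an isolated singularity with Milnor number $\mu$ has this property for all $N\ge\mu+2$. For the topological type of an ordinary $m$-fold point, $N=m+1$ suffices.

\begin{theorem}\label{curves}
Let $n,N$ be positive integers, and let a list of $r\le n^2$ topological or analytic types of isolated plane curve singularities be given, each determined below order $N$ (repetitions are allowed). For every $d\ge3nN$ there is an irreducible imaginary curve of degree $d$ in $\CP$ which has exactly $d^2$ real points, and whose singular locus consists of $r$ imaginary points of the listed types.
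\end{theorem}

The proof in \cite{FS}, the only earlier one we know, first produces imaginary points of high multiplicity by a double induction starting from a nodal cubic. Each doubling of the multiplicity takes two fourfold coverings of the plane, a Cremona transformation, and a version of Viro's patchworking that preserves an imaginary singular point. Here all of this is replaced by one observation: the pencil spanned by two regular $d$-gons circumscribed about the same circle has a member of multiplicity at least $d/2$ at a circular point at infinity. As in \cite{FS}, we finish by prescribing jets and applying Bertini's theorem.

The degree improves as well. For $r$ ordinary $m$-fold points, with $r$ a power of $4$ and $m\ge4$ a power of $2$, the curves of \cite[Theorem 2.1]{FS} have degree $\frac38m^3\sqrt r$. Theorem \ref{curves} allows every $d\ge3(m+1)\sqrt r$. This is optimal up to a constant factor, since the genus formula requires $(d-1)(d-2)\ge rm(m-1)$.

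The ingredients of our polynomial have been used for other purposes. Wilmshurst \cite{W} obtained harmonic polynomials with $d^2$ zeros by intersecting two families of $d$ real lines. Pencils spanned by two products of tangents to a conic go back to Darboux's work on Poncelet's theorem. The symmetry of the product of the sides of a regular polygon is a familiar tool for constructing nodal surfaces; see \cite{L} and the references there.

Section 2 contains the proof of Theorem \ref{curves}. In \S3 we deduce Theorem \ref{spin} using the double covering introduced in \cite{FS}. Only the verification differs: an inequality replaces an isotopy of the branch surface, and ampleness gives both general type and simple connectivity, without Nori's theorem.

\section{Singular imaginary curves with $d^2$ real points}

For a form $F$ in the real coordinates $x_0,x_1,x_2$, let $\bar F$ be the form with conjugate coefficients. Call a form $F$ of degree $d$ \emph{extremal} if $F$ and $\bar F$, or equivalently the real forms $\operatorname{Re}F$ and $\operatorname{Im}F$, have exactly $d^2$ common zeros in $\CP$, all of them real. We use the coordinates
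\[
u=x_1+ix_2,\qquad v=x_1-ix_2,\qquad w=x_0 .
\]

\begin{theorem}\label{polygon}
If $M\ge1$ and $d\ge3M$, there are forms $U_0,V_0$ of degree $d-M$ such that $v^MU_0+w^MV_0$ is extremal.
\end{theorem}

B\'ezout's theorem has two consequences for an extremal form $F$. First, the curves $\operatorname{Re}F=0$ and $\operatorname{Im}F=0$ meet transversally. After a small change of $F$ they therefore still have $d^2$ common real points, and still have no common component. Thus \emph{extremality is an open condition}.

Second, the curve $F=0$, which is imaginary and has exactly $d^2$ real points, is \emph{irreducible}. Indeed, each factor of $F$ is coprime to its own conjugate, so a factorization with positive degrees $d_1,d_2$ would leave at most $d_1^2+d_2^2<d^2$ real zeros.

We begin by showing that Theorem \ref{polygon} is all that is needed.

\begin{proof}[Proof of Theorem \ref{curves}]
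Apply Theorem \ref{polygon} with $M=nN$, and replace $v^M$ and $w^M$ by
\[
a=\prod_{j=1}^n(v-j\delta u)^N,\qquad b=\prod_{j=1}^n(w-j\delta u)^N .
\]
Fix $\delta\in(0,1/n)$ so small that $aU_0+bV_0$ is still extremal. The common zeros of $a$ and $b$ form a grid
\[
\Gamma=\{[u:v:w]=[1:j\delta:l\delta]\ :\ 1\le j,l\le n\}.
\]
Its $n^2$ points are imaginary, because $|u|=|v|$ on $\RP$. Choose distinct points $z_1,\dots,z_r\in\Gamma$. In the chart $u=1$, take at each $z_j$ a local equation $f_j$ of the $j$-th type, whose type is unaffected by terms of order $\ge N$.

By the Chinese remainder theorem, some polynomial $g(v,w)$ agrees with $f_j$ at $z_j$ modulo terms of order $\ge N$, for all $j$, and equals $1$ at the other points of $\Gamma$. Both $a$ and $b$ vanish to order $N$ at every point of $\Gamma$, so we may reduce $g$ modulo $a$ and $b$. Then $g$ has degree less than $M$ in each variable, and we can homogenize it to a form of degree $d$.

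Consider the linear system
\[
G=aU+bV+\lambda g,
\]
where $U,V$ are arbitrary forms of degree $d-M$ and $\lambda\in\C$. Its base locus is $\Gamma\cap\{g=0\}=\{z_1,\dots,z_r\}$. By Bertini's theorem, for a dense open set of triples $(U,V,\lambda)$ the curve $G=0$ is nonsingular away from these points. Take such a triple close to $(U_0,V_0,0)$, with $\lambda\ne0$. Then $G$ is extremal. At $z_j$ we have $G/\lambda\equiv f_j$ modulo terms of order $\ge N$, so the singularity there has the required type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polygon}]
Put
\[
F=\Pi_1+i\,\Pi_i,\qquad\text{where}\quad
\Pi_c=\prod_{\xi^d=c}(\xi u+\xi^{-1}v+w).
\]
The $2d$ linear factors are real forms, since $|\xi|=1$, and they define distinct lines. No three of these lines pass through one point $[u:v:w]$, because the equation $u\xi^2+w\xi+v=0$ has at most two roots. Hence $\Pi_1$ and $\Pi_i$ have exactly $d^2$ common zeros, all real, and $F$ is extremal.

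The rotation $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$, where $\zeta=e^{2\pi i/d}$, permutes the factors of each $\Pi_c$. So $F$ contains only the invariant monomials
\[
u^d,\qquad v^d,\qquad (uv)^jw^{d-2j}\quad(0\le j\le d/2).
\]
The coefficient of $u^d$ in $\Pi_c$ is $(-1)^{d-1}c$, so its coefficient in $F$ is $(-1)^{d-1}(1+i^2)=0$. Each of the other monomials is divisible by $v^M$ or by $w^M$, since $j<M$ implies $d-2j>M$.
\end{proof}

\section{Proof of Theorem \ref{spin}}

Take $d=21k$. By \S2, with $n=k$ and $N=7$, there is an extremal form $f$ of degree $d$ such that the singular locus of $B=\{f=0\}$ consists of $k$ imaginary ordinary sextuple points $z_1,\dots,z_k$. The curves $B$ and $\bar B$ meet transversally, and only at real points. In particular $z_j\notin\bar B$, and the $2k$ points $z_j,\bar z_j$ are distinct.

Let $P$ be the plane blown up at these points, with the induced conjugation. Let $E_j,E_j'$ be the exceptional curves over $z_j,\bar z_j$, let $L$ be the pull-back of a line, and put
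\[
E=\sum_{j=1}^k(E_j+E_j'),\qquad D=dL-3E.
\]
Choose a real form $h$ of degree $d$ which has multiplicity at least $3$ at all $z_j,\bar z_j$ and is non-zero on $B\cap\RP$. For example, take $h=l^{15k}\prod_j(l_j\bar l_j)^3$, with $l$ a general real linear form and $l_j$ a general linear form vanishing at $z_j$. For small $\e>0$, regard
\[
s=f\bar f-\e h^2
\]
as a real section of $\mathcal O_P(2D)$, and let $A\subset P$ be its zero divisor.

\smallskip
\emph{Step 1. The branch curve.}
Around each real point of $B$ fix a small bidisc with coordinates $\varphi=f/h$, $\psi=\bar f/h$. In it, the real plane is $\psi=\bar\varphi$ and the curve $A$ is $\varphi\psi=\e$. For $\e=0$ the divisor of $s$ is the union of the proper transforms of $B$ and $\bar B$, which is nonsingular except at the centres of the bidiscs. Hence $A$ is nonsingular for small $\e>0$.

The compact set $S=\{|f|=|\bar f|\}\subset\CP$ contains $\RP$ and misses the blown-up points. On $S$ the form $f\bar f$ vanishes only at the real points of $B$. So for small $\e$ we have $|f\bar f|>\e|h|^2$ on the part of $S$ outside the bidiscs. Inside them, the equations $\varphi\psi=\e$ and $|\varphi|=|\psi|$ force $\psi=\bar\varphi$. It follows that
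\[
W=\{x\in\RP: s(x)\le0\}
\]
is the union of the $d^2$ disjoint discs $\{\psi=\bar\varphi,\ |\varphi|^2\le\e\}$, and that $A\cap S=\partial W$.

Thus $\partial W$ divides $A$ into two halves, exchanged by conjugation. Let $A^+$ be the half lying over $\{|f|\le|\bar f|\}$. Capping its boundary circles gives a closed surface $\Sigma=A^+\cup W$, to which the complex orientation of $A^+$ extends. Since $|f|<|\bar f|$ at $z_j$ and $|f|>|\bar f|$ at $\bar z_j$, we have
\begin{equation}\label{int}
\Sigma\cdot E_j=A\cdot E_j=6,\qquad \Sigma\cap E_j'=\varnothing. \tag{3.1}
\end{equation}

\smallskip
\emph{Step 2. The surface $X$.}
Let $p\colon X\to P$ be the double covering given by $y^2=s$ in the total space of $\mathcal O_P(D)$, and let $\tau\colon y\mapsto-y$ be its deck transformation. The surface $X$ is nonsingular, projective and defined over $\R$. Its real part lies over $\RP\setminus\operatorname{Int}W$ and is non-empty. The fixed set of $\tau\circ\conj$ is $p^{-1}(W)$.

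A class $\alpha L-\beta E$ is ample whenever $\alpha>2k\beta>0$. Indeed, it is a combination with positive coefficients of all the base point free classes $L$, $L-E_j$, $L-E_j'$, and every irreducible curve meets one of these positively. This applies to $D$ and to $K_P+D=(d-3)L-2E$. As $p$ is finite, $K_X=p^*(K_P+D)$ is ample, so $X$ is of general type.

The ramification curve $R=\{y=0\}$, of class $p^*D$, is ample too. We recall the standard argument deducing $\pi_1(X)=1$ from this (cf.\ \cite{C}). By the Lefschetz theorem \cite[\S3.1]{La}, $R$ is connected and $\pi_1(R)\to\pi_1(X)$ is onto. Hence the preimage $\hat R$ of $R$ in the universal covering $\hat X$ is connected. The lift $\hat\tau$ of $\tau$ that fixes one point of $\hat R$ is therefore an involution fixing all of $\hat R$. Then $\hat X/\hat\tau\to X/\tau=P$ is an unbranched covering with as many sheets as $\hat X\to X$. Since $P$ is simply connected, there is only one sheet.

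It follows that $Y$ is simply connected, because a loop in $Y$ based at the image of a real point lifts to a loop in $X$.

\smallskip
\emph{Step 3. The quotient $Y$.}
Let $q\colon P\to Q=P/\conj$ be the projection. The Kuiper--Massey theorem $\CP/\conj\cong S^4$ \cite{K,M} gives $Q\cong\#_k\barCP$. The classes $e_j=[q(E_j)]$ form an orthogonal basis of $H_2(Q;\Z)$, with $e_j^2=-1$. So $\sigma(Q)=-k$, and $w_2(Q)$ is dual to $\sum e_j$ modulo $2$.

Following Arnold \cite{A}, consider the involution induced by $\tau$ on $Y$. It is smooth if $Y$ is smoothed by means of a $\tau$-invariant tubular neighbourhood of $X_\R$. Its orbit space is $Q$, and its fixed set is the image of the fixed sets of $\tau$ and $\tau\circ\conj$ in $X$. Hence $Y\to Q$ is a double covering branched along the connected surface $\mathfrak A=q(A\cup W)$. By Step 1, $q$ maps $\Sigma$ homeomorphically onto $\mathfrak A$. This orients $\mathfrak A$, and \eqref{int} gives $[\mathfrak A]\cdot e_j=6$. Therefore
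\[
[\mathfrak A]=2\gamma,\qquad \gamma=-3(e_1+\dots+e_k).
\]

We use two standard facts about a double covering $Y$ of a closed, oriented, simply connected $4$-manifold $Q$, branched along a connected oriented surface of class $2\gamma$. One has $\sigma(Y)=2\sigma(Q)-2\gamma^2$ \cite{H}, and $Y$ is Spin if $\gamma$ modulo $2$ is dual to $w_2(Q)$ \cite{N}. In our case $\gamma\equiv\sum e_j \pmod 2$, so $Y$ is Spin, and
\[
\sigma(Y)=-2k+18k=16k.
\]
This proves Theorem \ref{spin}. \qed

\end{document}
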